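\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\n}{\boldsymbol\nu}
\newcommand{\oD}{\overline D}

\begin{document}

\title[Harmonic and perimeter measures: a short proof]{A short proof of the
mutual absolute continuity of harmonic and perimeter measures for
H\"ormander type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

Let $X=\{X_1,\dots,X_m\}$ be real $C^\infty$ vector fields in $\Rn$, $n\ge3$,
which together with their iterated commutators span $\Rn$ at every point. The
subject of this paper is the Dirichlet problem
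\begin{equation}\label{DP}
\cL u=\sum_{j=1}^m X_j^*X_ju=0\quad\text{in }D,\qquad u=\phi\quad\text{on }\p D,
\end{equation}
in a bounded domain $D$. For the domains which they call $ADP_X$, Capogna,
Garofalo and Nhieu \cite{CGN2} proved that the harmonic measure $\omega^x$ of
\eqref{DP} has the same null sets as the horizontal perimeter measure, and that
its density satisfies a reverse H\"older inequality with every finite exponent.
We give a short proof of their theorem, which also yields the exponent
$p=\infty$. The three other main results of \cite{CGN2} follow with little
additional work.

The model for these results is Dahlberg's theorem \cite{Da} on the Laplacian in
Lipschitz domains. For a sub-Laplacian even smooth domains are delicate, because
of the \emph{characteristic set} $\Sigma\subset\p D$, where all the $X_j$ are
tangent to the boundary. Jerison \cite{J} showed that near $\Sigma$ a solution
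with smooth data may be merely H\"older continuous. An outer ball condition
excludes his examples. It was used to bound the Poisson kernel by Lanconelli and
Uguzzoni \cite{LU} in the Heisenberg group, and by Capogna, Garofalo and Nhieu
\cite{CGN1} in groups of Heisenberg type. The general case is due to
\cite{CGN2}, whose method was later carried over to the heat equation in
\cite{GM}. Orponen and Villa \cite{OV} treat a different class of domains in the
first Heisenberg group by layer potentials. We know of no proof of the general
theorem other than the original one.

To state the results, let $D$ be a bounded $C^\infty$ domain with outer unit
normal $\n$ and surface measure $\sigma$. On $\p D$ put
\[
\bN^X=(\langle\n,X_1\rangle,\dots,\langle\n,X_m\rangle),\qquad W=|\bN^X|,
\qquad d\sigma_X=W\,d\sigma .
\]
Thus $\Sigma=\{W=0\}$, and $\sigma_X$ is the horizontal perimeter measure. We
write $d$ for the Carnot-Carath\'eodory distance, $B_d(x,r)$ for its open balls,
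$\Delta(y,r)=\p D\cap B_d(y,r)$ and $\delta(x)=d(x,\p D)$.

\begin{dfn}[\cite{CGN2}]\label{D:ADP}
A bounded connected open set $D\subset\Rn$ is an $ADP_X$ domain if:
\begin{itemize}
\item[i)] its boundary is $C^\infty$;
\item[ii)] it is $NTA_X$ (Definition \ref{D:NTA});
\item[iii)] it satisfies the uniform outer $X$-ball condition (Definition
\ref{D:OB});
\item[iv)] for some $A,R_o>0$, all $y\in\p D$ and all $0<r<R_o$,
\[
\sigma_X(\Delta(y,r))\le A\,\frac{|B_d(y,r)|}{r}.
\]
\end{itemize}
It is a $\sigma$-$ADP_X$ domain if, moreover, iv) holds with
$\big(\sup_{\Delta(y,r)}W\big)\,\sigma(\Delta(y,r))$ on the left.
\end{dfn}

Let $G$ be the Green function of $D$, and write $Xu=(X_1u,\dots,X_mu)$.

\begin{dfn}[{\cite[Definition 7.5]{CGN2}}]\label{D:PK}
For $x\in D$ and $y\in\p D\setminus\Sigma$ the Poisson kernels are
\[
P(x,y)=-\langle X_yG(x,y),\bN^X(y)\rangle,\qquad K(x,y)=\frac{P(x,y)}{W(y)} .
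\]
Both are set equal to zero when $y\in\Sigma$.
\end{dfn}

The main result is the following.

\begin{thrm}\label{T:main}
Let $D$ be an $ADP_X$ domain. There are $C,\kappa>0$ such that for all
$x\in D$, $x_o\in\p D$ and $0<r<\kappa\,d(x,x_o)$ one has, with
$\Delta=\Delta(x_o,r)$,
\begin{equation}\label{RH}
\sup_{y\in\Delta}K(x,y)\ \le\ \frac{C}{\sigma_X(\Delta)}
\int_\Delta K(x,y)\,d\sigma_X(y).
\end{equation}
Furthermore, $d\omega^x=K(x,\cdot)\,d\sigma_X$, and each of the measures
$\omega^x$, $\sigma_X$ is absolutely continuous with respect to the other.
\end{thrm}

The constants depend only on the $ADP_X$ parameters and on the system $X$ in a
fixed neighborhood of $\oD$. The left side of \eqref{RH} dominates the $L^p$
average of $K(x,\cdot)$ for every $p$. Taking $R_1=\kappa\,\delta(x)$ we thus
obtain \cite[Theorem 1.3]{CGN2}, with $C$ independent of $p$ and of the pole.
The next two statements contain Theorems 1.4--1.6 of that paper.

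\begin{thrm}\label{T:sigma}
If $D$ is a $\sigma$-$ADP_X$ domain, Theorem \ref{T:main} also holds with
$(P,\sigma)$ in place of $(K,\sigma_X)$.
\end{thrm}

For $\alpha>0$ and $y\in\p D$ let
$\Gamma_\alpha(y)=\{x\in D\mid d(x,y)\le(1+\alpha)\delta(x)\}$ and
$N_\alpha(u)(y)=\sup_{\Gamma_\alpha(y)}|u|$.

\begin{thrm}\label{T:Lp}
Let $D$ be an $ADP_X$ domain and $1<p\le\infty$. For $f\in L^p(\p D,d\sigma_X)$
the generalized solution of \eqref{DP} is
$H_f(x)=\int_{\p D}f\,K(x,\cdot)\,d\sigma_X$. It satisfies
\[
\|N_\alpha(H_f)\|_{L^p(d\sigma_X)}\le C(X,D,p,\alpha)\,\|f\|_{L^p(d\sigma_X)},
\]
and it tends to $f$ nontangentially $\sigma_X$-a.e. In a $\sigma$-$ADP_X$ domain
the same is true with $(P,\sigma)$ in place of $(K,\sigma_X)$.
\end{thrm}

We start, as \cite{LU} and \cite{CGN2} do, from Poincar\'e's barrier. From there
the proof departs from the original in four respects.

\medskip

1) The barrier attached to a ball of fixed radius is smooth in the ordinary
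sense. Hence $G(x,\cdot)$ vanishes at least as fast as the \emph{Euclidean}
distance to $\p D$, even at $\Sigma$. With this bound a single computation gives
$d\omega^x=K\,d\sigma_X$ on the whole boundary. It replaces the exhaustion of
$D$ and the approximations around $\Sigma$ in \cite[Section 7]{CGN2}.

2) Hopf's argument shows that $K>0$ off $\Sigma$, and $\sigma_X(\Sigma)=0$ by
definition. Mutual absolute continuity is therefore immediate. The theory of
$A_\infty$ weights is not needed, and neither is the doubling of $\sigma_X$,
which \cite{CGN2} derives from the isoperimetric inequality.

3) The kernel $K$ is the derivative of $G$ along one horizontal curve. It is
thus controlled by the size of $G$, without the Schauder estimates of
\cite[Section 5]{CGN2}.

4) The reverse H\"older inequality in \cite{CGN2} rests on the comparison
theorem for $NTA_X$ domains from \cite{CG}. We use no result of \cite{CG}.
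Instead we add to $G$ the potential of a piece of $\omega^x$. The sum is
nonnegative and harmonic \emph{across} the boundary, so the interior Harnack
inequality compares it with its value at the center of an outer ball. The only
other ingredient is a Carleson estimate, which we prove in two paragraphs.

\medskip

What we quote is the basic theory of $\cL$: the estimates of the metric balls
and of the fundamental solution, the interior Harnack inequality, and Bony's
potential theory. We also quote smoothness up to the non-characteristic
boundary, which is needed for Definition \ref{D:PK} to make sense. Several of
the devices below are classical, and we indicate their origin as they appear.

The paper is arranged as follows. Section \ref{S:pre} fixes the setting. In
section \ref{S:DP} we construct the barrier, and in section \ref{S:G} we apply
it to the Green function. Section \ref{S:PK} identifies the harmonic measure.
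Theorems \ref{T:main}--\ref{T:Lp} are proved in section \ref{S:RH}, and section
\ref{S:ex} contains some closing comments.

\section{\textbf{Preliminaries}}\label{S:pre}

A piecewise $C^1$ curve $\gamma:[0,T]\to\Rn$ is \emph{sub-unitary} if
$\langle\gamma',\xi\rangle^2\le\sum_j\langle X_j(\gamma),\xi\rangle^2$ for all
$\xi\in\Rn$. Along such a curve $|(u\circ\gamma)'|\le|Xu|\circ\gamma$. The
distance $d(x,y)$ is the infimum of the times $T$ needed to join $x$ to $y$ in
this way. It is finite and induces the Euclidean topology. Solutions of
$\cL u=0$ are called \emph{harmonic}; they are smooth by \cite{H}.

As in \cite{CGN2}, $\Gamma(x,y)=\Gamma(y,x)$ denotes the positive fundamental
solution of $\cL$, which is smooth off the diagonal. We work in a fixed bounded
open set $U\supset\oD$, whose $d$-diameter we call $R$. One letter $R_o$ serves
for all the local radii below, and we take it so small that
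$B_d(x,R_o)\subset U$ for $x\in\oD$. Unless otherwise indicated, $C$ depends
only on $X$, $U$ and the parameters in Definition \ref{D:ADP}.

Let $\Lambda(x,r)=\sum_I|a_I(x)|\,r^{d(I)}$ be the Nagel-Stein-Wainger
polynomial. Here $I$ runs over the $n$-tuples from a finite family of
commutators spanning $\Rn$ on $\overline U$, $a_I$ is the determinant of the
tuple, and $d(I)$ is the sum of the orders of its members. Put
$E(x,r)=\Lambda(x,r)/r^2$ and $Q=\max_Id(I)$. Since $d(I)\ge n\ge3$,
\begin{equation}\label{E}
\lambda\,E(x,r)\le E(x,\lambda r)\le\lambda^Q E(x,r),\qquad\lambda\ge1 .
\end{equation}

\begin{thrm}[\cite{NSW}, \cite{SC}]\label{T:NSW}
There is $a\ge1$ such that for $x\ne y$ in $\overline U$ and $0<r\le R_o$
\begin{gather}
a^{-1}r^2E(x,r)\le|B_d(x,r)|\le a\,r^2E(x,r),\label{vol}\\
\frac{a^{-1}}{E(x,d(x,y))}\le\Gamma(x,y)\le\frac{a}{E(x,d(x,y))},\qquad
|X_y\Gamma(x,y)|\le a\,\frac{\Gamma(x,y)}{d(x,y)} .\label{Gam}
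\end{gather}
\end{thrm}

The estimates \eqref{Gam} are usually stated for $d(x,y)\le R_o$. For the
remaining pairs they hold by compactness.

\begin{thrm}[Harnack inequality, \cite{CGL}]\label{T:H}
Let $0<\tau<1$, $x\in\oD$ and $0<r\le R_o$. If $u\ge0$ is harmonic in
$B_d(x,r)$, then $\sup_{B_d(x,\tau r)}u\le C_\tau\inf_{B_d(x,\tau r)}u$.
\end{thrm}

As usual, the inequality for one small $\tau$ gives it for all $\tau$, by
chaining along sub-unitary curves.

\begin{dfn}\label{D:OB}
The $X$-ball with center $z\in U$ and radius $s$ is the open set
$B(z,s)=\{\xi\mid\Gamma(z,\xi)>1/E(z,s)\}$. The domain $D$ satisfies the
\emph{uniform outer $X$-ball condition} if for all $y\in\p D$ and $0<s<R_o$ some
$X$-ball $B(z,s)$ is disjoint from $D$ and has $y$ on its boundary.
\end{dfn}

\begin{dfn}[\cite{JK}, \cite{CG}]\label{D:NTA}
The domain $D$ is $NTA_X$ if, for some $M>1$:
\begin{itemize}
\item[(i)] for $y\in\p D$ and $0<r\le R_o$ there is $A_r(y)\in D$ with
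$d(A_r(y),y)\le r$ and $\delta(A_r(y))>r/M$;
\item[(ii)] the complement of $D$ has the same property;
\item[(iii)] for every $L$, any $\xi,\xi'\in D$ with
$d(\xi,\xi')\le L\min\{\delta(\xi),\delta(\xi')\}$ are joined by a Harnack chain
of at most $N(L)$ balls.
\end{itemize}
A Harnack chain is a sequence of balls $B_i=B_d(\xi_i,s_i)\subset D$ with
$s_i/M<d(B_i,\p D)<Ms_i$, each meeting the next, the first containing $\xi$ and
the last $\xi'$.
\end{dfn}

In such a chain $s_i/M<\delta<(M+2)s_i$ on $B_i$, so all the radii are
comparable to $\delta(\xi)$. The balls $B_d(\xi_i,(1+1/M)s_i)$ therefore lie in
$D\cap B_d(\xi,C_L\delta(\xi))$. If $u\ge0$ is harmonic in the latter set and
$C_L\delta(\xi)\le R_o$, Theorem \ref{T:H} gives
\begin{equation}\label{chain}
u(\xi)\le C_L\,u(\xi') .
\end{equation}

\section{\textbf{A barrier for the Dirichlet problem}}\label{S:DP}

From now on $D$ is a bounded connected $C^\infty$ domain satisfying the uniform
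outer $X$-ball condition. This condition enters only through the next lemma. The
function $v$ is Poincar\'e's barrier; compare \cite[Theorem 6.3]{CGN2}.

\begin{lemma}\label{L:bar}
Let $y\in\p D$ and $0<r\le R$. There are a point $z\in B_d(y,r/2)\setminus\oD$
and a function $v=v_{y,r}$, harmonic near $\oD$, such that for $\xi\in\oD$:
\begin{itemize}
\item[(a)] $\Gamma(z,\xi)\le C/E(y,r)$;
\item[(b)] $v(\xi)\ge0$, and $v(\xi)\ge1$ if $d(\xi,y)\ge r$;
\item[(c)] $v(\xi)\le C\,d(\xi,y)/r$;
\item[(d)] $v(\xi)\le C_r|\xi-y|$, where $C_r$ depends on $r$ but not on $y$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $s=\theta r$ with $\theta=\min\{1/(4a),R_o/(2R)\}$, and let $B(z,s)$ be an
outer $X$-ball at $y$. Then
\[
\Gamma(z,\xi)\le\Gamma(z,y)=\frac1{E(z,s)},\qquad\xi\in\oD .
\]
By \eqref{E} and \eqref{Gam} this forces $d(z,\oD)\ge s/a$ and
$d(z,y)\le as\le r/4$. In particular $\Gamma(y,z)\le a/E(y,s/a)$, which gives
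(a). Define
\[
v=2\Big(1-\frac{\Gamma(z,\cdot)}{\Gamma(z,y)}\Big),
\]
so that $v(y)=0$ and $0\le v\le2$ on $\oD$. If $d(\xi,y)\ge r$, then
$d(z,\xi)\ge r/2$, and
\[
\frac{\Gamma(z,\xi)}{\Gamma(z,y)}\le\frac{a\,E(z,s)}{E(z,r/2)}\le\frac{2as}{r}
\le\frac12 .
\]
This proves (b).

In $B_d(y,s/(2a))$ we have $d(z,\cdot)\ge s/(2a)$, and hence $|Xv|\le C/r$ by
\eqref{E} and \eqref{Gam}. Integration along sub-unitary curves from $y$ gives
(c) in this ball. Outside it, (c) follows from $v\le2$.

Finally, $\Gamma$ is smooth and positive near the compact set
$\{(\zeta,\xi)\in\overline U\times\oD\mid d(\zeta,\xi)\ge s/a\}$. On this set it
is therefore bounded away from zero and Lipschitz in the Euclidean sense, whence
(d).
\end{proof}

We use the following standard facts; see \cite{B}. Harmonic functions obey the
strong maximum principle. Every $\phi\in C(\p D)$ has a Perron-Wiener-Brelot
solution $H_\phi(x)=\int\phi\,d\omega^x$, where $\omega^x$ is a probability
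measure on $\p D$, and $H_u=u$ if $u$ is harmonic near $\oD$. By Brelot's
resolutivity theorem, the same integral gives the generalized solution for data
in $L^1(d\omega^x)$. Lastly, the Green function
\begin{equation}\label{G}
G(x,\xi)=\Gamma(x,\xi)-\int_{\p D}\Gamma(y,\xi)\,d\omega^x(y)
\end{equation}
is symmetric and satisfies $0<G\le\Gamma$ in $D\times D$.

Given $\phi\in C(\p D)$, $y\in\p D$ and $\eps>0$, part (b) shows that
$|\phi-\phi(y)|\le\eps+2\|\phi\|_\infty v_{y,r}$ on $\p D$ when $r$ is small.
Then $|H_\phi-\phi(y)|$ obeys the same bound in $D$. By (c), $H_\phi$ attains
its boundary values continuously. In particular
$G(x,\cdot)=\Gamma(x,\cdot)-H_{\Gamma(x,\cdot)}$, which is harmonic in
$D\setminus\{x\}$, vanishes continuously on $\p D$.

We extend $G(x,\cdot)$ by zero outside $D$. Then \eqref{G} \emph{holds for every
$\xi\notin\p D$}, because $\Gamma(\cdot,\xi)$ is harmonic near $\oD$ when
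$\xi\notin\oD$.

The last result we quote shows that $G(x,\cdot)|_{\oD}$ is smooth up to
$\p D\setminus\Sigma$.

\begin{thrm}[\cite{KN}, \cite{De1}]\label{T:KN}
If $\phi\in C^\infty(\p D)$, every point of $\p D\setminus\Sigma$ has a
neighborhood $V$ such that $H_\phi\in C^\infty(\oD\cap V)$.
\end{thrm}

\section{\textbf{Boundary estimates for the Green function}}\label{S:G}

In the rest of the paper $x\in D$ and $g=G(x,\cdot)$. We first show that $g$
decays linearly at the boundary, in both metrics.

\begin{lemma}\label{L:decay}
For $\xi\in D$ and $0<r<d(x,\xi)$,
\begin{equation}\label{decay}
g(\xi)\le C\,\frac{\delta(\xi)}{r}\,\sup_{B_d(\xi,r)}g .
\end{equation}
Moreover, with a constant $C_x$ depending also on $x$,
\begin{equation}\label{eucl}
g(\xi)\le C_x\min_{y\in\p D}|\xi-y|,\qquad \xi\in D\setminus B_d(x,\delta(x)/2).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
If $y\in\p D$ and $0<t<d(x,y)$, Lemma \ref{L:bar}(b) and the maximum principle
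give
\begin{equation}\label{comp}
g\le\Big(\sup_{B_d(y,t)}g\Big)\,v_{y,t}\qquad\text{in }D\cap B_d(y,t).
\end{equation}
Estimate \eqref{decay} is trivial if $\delta(\xi)\ge r/2$. Otherwise choose
$y\in\p D$ with $d(\xi,y)=\delta(\xi)$. Then
$\xi\in B_d(y,r/2)\subset B_d(\xi,r)$, and we apply \eqref{comp} with $t=r/2$
and Lemma \ref{L:bar}(c).

Next let $t=\delta(x)/2$, and let $S$ be the supremum of $g$ on
$D\setminus B_d(x,t)$. For each $y\in\p D$ we have $g\le S\,v_{y,t}$ on this
set: inside $B_d(y,t)$ by \eqref{comp}, and outside because $v_{y,t}\ge1$. Lemma
\ref{L:bar}(d) now gives \eqref{eucl}.
\end{proof}

The next estimate is one half of Dahlberg's comparison between Green function
and harmonic measure; see \cite{Da}, \cite{CFMS}, \cite{CG}, and \cite{EL} for a
version with Riesz measures. Our proof takes place in a full ball and needs no
information on the interior geometry of $D$.

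\begin{lemma}\label{L:mass}
For $x_o\in\p D$ and $0<r<\min\{R_o,d(x,x_o)\}$,
\[
\sup_{B_d(x_o,r/2)}g\ \le\ C\,\frac{r^2}{|B_d(x_o,r)|}\;\omega^x(\Delta(x_o,r)).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Write $\Delta=\Delta(x_o,r)$. The function
\[
h(\xi)=\Gamma(x,\xi)-\int_{\p D\setminus\Delta}\Gamma(y,\xi)\,d\omega^x(y)
\]
is harmonic in the whole ball $B_d(x_o,r)$, since all its poles lie outside. Off
$\p D$, formula \eqref{G} says that
\[
h(\xi)=g(\xi)+\int_\Delta\Gamma(y,\xi)\,d\omega^x(y).
\]
By continuity $h\ge g\ge0$ throughout the ball. Let
$z\in B_d(x_o,r/2)\setminus\oD$ be the point given by Lemma \ref{L:bar} for
$x_o$ and $r$. Since $g(z)=0$, Theorem \ref{T:H} and Lemma \ref{L:bar}(a) yield
\[
\sup_{B_d(x_o,r/2)}g\le C\,h(z)=C\int_\Delta\Gamma(y,z)\,d\omega^x(y)
\le C\,\frac{\omega^x(\Delta)}{E(x_o,r)} .
\]
We conclude by \eqref{vol}.
\end{proof}

The $NTA_X$ condition is used only in the following estimate of Carleson type.
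As in \cite{Ca} and \cite{CFMS} (see also \cite{DS}), one plays the growth
allowed by Harnack chains against the decay at the boundary. We replace the
customary iteration by the familiar device of a weighted maximum.

\begin{lemma}\label{L:carl}
Suppose that $D$ is also $NTA_X$. There is $\kappa>0$ such that for
$x_o\in\p D$ and $0<r<\kappa\,d(x,x_o)$,
\[
\sup_{B_d(x_o,2r)}g\le C\,g(A_{r/4}(x_o)).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $\xi_o=A_{r/4}(x_o)$. Given $\xi\in D\cap B_d(x_o,3r)$, let $t=\delta(\xi)$,
choose $y\in\p D$ with $d(\xi,y)=t$, and let $k\ge1$ be the integer with
$3r\le2^kt<6r$. The points
\[
\xi,\ A_t(y),\ A_{2t}(y),\ \dots,\ A_{2^kt}(y),\ \xi_o
\]
lie in $B_d(x_o,12r)$, and any two consecutive ones satisfy the condition in
Definition \ref{D:NTA}(iii) with $L=52M$. Choose $\kappa$ so that
$12(1+C_L)\kappa\le\min\{1,R_o/R\}$. Then $12(1+C_L)r<\min\{d(x,x_o),R_o\}$, so
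the above points exist and \eqref{chain} applies to $g$ at each of the $k+2$
steps. We may assume $C_L\ge2$. With $\beta=\log_2C_L$ we obtain
\begin{equation}\label{growth}
\delta(\xi)^\beta g(\xi)\le C\,r^\beta g(\xi_o),\qquad\xi\in D\cap B_d(x_o,3r).
\end{equation}

Now let $\ell=3r-d(\cdot,x_o)$, and let $\xi$ maximize $\ell^\beta g$ on the
compact set $\oD\cap\{\ell\ge0\}$. The maximum is positive, so $\xi\in D$ and
$\ell(\xi)>0$. In $B_d(\xi,\ell(\xi)/2)$ we have $\ell\ge\ell(\xi)/2$, and hence
$g\le2^\beta g(\xi)$. Thus \eqref{decay} gives
$g(\xi)\le C\,g(\xi)\,\delta(\xi)/\ell(\xi)$, that is,
$\ell(\xi)\le C\delta(\xi)$. By \eqref{growth},
\[
r^\beta\sup_{B_d(x_o,2r)}g\le\ell(\xi)^\beta g(\xi)
\le C\,\delta(\xi)^\beta g(\xi)\le C\,r^\beta g(\xi_o).\qedhere
\]
\end{proof}

\section{\textbf{The Poisson kernel and the representation of harmonic
measure}}\label{S:PK}

For $y\in\p D\setminus\Sigma$ let $b(y)=-\p_{\n}g(y)$ be the ordinary inner
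normal derivative of $g$, which exists by Theorem \ref{T:KN}. As $g=0$ on
$\p D$, we have $Xg=-b\,\bN^X$ at such points. Therefore
\begin{equation}\label{b}
K(x,\cdot)=b\,W,\qquad P(x,\cdot)=b\,W^2\qquad\text{on }\p D\setminus\Sigma .
\end{equation}

\begin{lemma}\label{L:K}
For $y\in\p D\setminus\Sigma$ and $0<r<d(x,y)$,
\[
0<K(x,y)\le\frac Cr\,\sup_{B_d(y,r)}g .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $e=\bN^X(y)/W(y)$, a fixed unit vector of $\mathbb R^m$, and let $\gamma$ be
the integral curve of $-\sum_je_jX_j$ starting at $y$. It is sub-unitary, and it
enters $D$ because $\langle\gamma'(0),\n(y)\rangle=-W(y)<0$. Since
$\delta(\gamma(t))\le d(\gamma(t),y)\le t$, estimate \eqref{decay} with radius
$r/2$ gives
\[
K(x,y)=\lim_{t\to0^+}\frac{g(\gamma(t))}{t}\le\frac Cr\,\sup_{B_d(y,r)}g .
\]

Positivity is Hopf's boundary point lemma, whose usual proof works at any
non-characteristic point (compare \cite{B}). Let
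$q(\xi)=s^2-|\xi-y+s\n(y)|^2$, with $s>0$ so small that
$\{q\ge0\}\subset D\cup\{y\}$. Since $|Xq(y)|=2sW(y)>0$, there is a Euclidean
ball $V$ centered at $y$ such that $Xq\ne0$ on $\overline V$ and
$x\notin\overline V$. For large $\lambda$ the function $u=e^{\lambda q}-1$
satisfies
\[
\cL u=e^{\lambda q}\big(\lambda\,\cL q-\lambda^2|Xq|^2\big)<0\qquad\text{in }V .
\]
The boundary of $\Om=V\cap\{q>0\}$ is covered by $\{q=0\}$, where $u=0$, and by
the compact set $\p V\cap\{q\ge0\}\subset D$, where $g>0$. Hence
$g-\eps u\ge0$ on $\p\Om$ for some $\eps>0$. As $\cL(g-\eps u)>0$ in $\Om$,
there is no interior minimum, and so $g\ge\eps u$ in $\Om$. It follows that
$b(y)\ge2\eps\lambda s>0$.
\end{proof}

\begin{thrm}\label{T:rep}
One has $d\omega^x=P(x,\cdot)\,d\sigma=K(x,\cdot)\,d\sigma_X$. The measures
$\omega^x$ and $\sigma_X$ have the same null sets.
\end{thrm}

\begin{proof}[\textbf{Proof}]
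Let $\phi\in C_0^\infty(U)$. We multiply \eqref{G} by $\cL\phi(\xi)$ and
integrate over $U\setminus\p D$. Fubini's theorem applies, because
$\int_U\Gamma(y,\xi)\,d\xi$ is bounded for $y\in\p D$ by Theorem \ref{T:NSW}.
Since $|\p D|=0$, the result is
\begin{equation}\label{riesz}
\int_Dg\,\cL\phi\,d\xi=\phi(x)-\int_{\p D}\phi\,d\omega^x .
\end{equation}

Let $\rho$ be the signed Euclidean distance to $\p D$, positive in $D$. It is
smooth near $\p D$, and $|X\rho|=W$ on $\p D$. Fix $\psi\in C^\infty(\Rn)$ and
$\eta\in C_0^\infty(-1,1)$ with $\eta(0)=1$. For small $\eps>0$ take
$\phi=\psi\,\eta(\rho/\eps)$. Then $\phi(x)=0$, $\phi=\psi$ on $\p D$, and
\[
-\cL\phi=\eps^{-2}\,\eta''(\rho/\eps)\,\psi\,|X\rho|^2+O(\eps^{-1}).
\]
Only the strip $\{0<\rho<\eps\}$ contributes to the left side of \eqref{riesz}.
Its volume is $O(\eps)$, and $g=O(\eps)$ there by \eqref{eucl}. We parametrize
it by $\xi=y-\eps t\,\n(y)$, with $y\in\p D$ and $0<t<1$, so that
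$d\xi=\eps(1+O(\eps))\,dt\,d\sigma(y)$. Thus \eqref{riesz} becomes
\[
\int_{\p D}\psi\,d\omega^x=\int_{\p D}\psi(y)\,W(y)^2
\int_0^1\frac{g(y-\eps t\,\n(y))}{\eps}\,\eta''(t)\,dt\,d\sigma(y)+O(\eps).
\]
The integrand vanishes for $y\in\Sigma$. The quotient is uniformly bounded by
\eqref{eucl}, and for $y\notin\Sigma$ it tends to $t\,b(y)$ as $\eps\to0$. Since
$\int_0^1t\,\eta''(t)\,dt=\eta(0)=1$, dominated convergence and \eqref{b} give
\[
\int_{\p D}\psi\,d\omega^x=\int_{\p D}\psi\,P(x,\cdot)\,d\sigma .
\]
As $\psi$ is arbitrary, the first assertion follows. The second holds because
$K(x,\cdot)>0$ off $\Sigma$ by Lemma \ref{L:K}, while
$\sigma_X(\Sigma)=\int_\Sigma W\,d\sigma=0$.
\end{proof}

\section{\textbf{Reverse H\"older inequalities and $L^p$ boundary
data}}\label{S:RH}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
In view of Theorem \ref{T:rep}, only \eqref{RH} remains. Let $\kappa$ be as in
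the proof of Lemma \ref{L:carl}. For $y\in\Delta=\Delta(x_o,r)$, Lemmas
\ref{L:K}, \ref{L:carl} and \ref{L:mass}, in this order, give
\begin{equation}\label{key}
K(x,y)\le\frac Cr\sup_{B_d(x_o,2r)}g\le\frac Cr\,g(A_{r/4}(x_o))
\le C\,\frac{r}{|B_d(x_o,r)|}\,\omega^x(\Delta).
\end{equation}
The last inequality also shows that $\omega^x(\Delta)>0$, and so
$\sigma_X(\Delta)>0$. By iv) we have $r/|B_d(x_o,r)|\le A/\sigma_X(\Delta)$.
Since $\omega^x(\Delta)=\int_\Delta K(x,\cdot)\,d\sigma_X$, this proves
\eqref{RH}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:sigma}}]
Multiplying \eqref{key} by $W(y)$ and using the $\sigma$-$ADP_X$ condition, we
find $P(x,y)\le C\,\omega^x(\Delta)/\sigma(\Delta)$ for $y\in\Delta$. By Theorem
\ref{T:rep} this is the reverse H\"older inequality.

Since $P(x,\cdot)>0$ off $\Sigma$, it remains to see that $\sigma(\Sigma)=0$.
This is due to Derridj \cite{De2}, and the proof is brief. The tangential
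gradient of a smooth function on $\p D$ vanishes $\sigma$-a.e. on its zero set,
because the other zeros form a hypersurface of $\p D$. Suppose that two smooth
vector fields $Y,Z$ are tangent to $\p D$ at almost every point of $\Sigma$, so
that $Y\rho=Z\rho=0$ a.e. on $\Sigma$. Then
$[Y,Z]\rho=Y(Z\rho)-Z(Y\rho)=0$ a.e. on $\Sigma$. By induction, the $X_j$ and
all their commutators are tangent to $\p D$ at almost every point of $\Sigma$.
They span $\Rn$ everywhere, so $\sigma(\Sigma)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Lp}}]
Here constants may depend also on $D$ and $\alpha$. Let
$(\mu,w)=(\sigma_X,1)$ in the $ADP_X$ case, and $(\mu,w)=(\sigma,W)$ in the
$\sigma$-$ADP_X$ case. In both cases $d\omega^x=w\,K(x,\cdot)\,d\mu$ and
\begin{equation}\label{up}
w(y)\,\mu(\Delta(y,r))\le C\,r\,E(y,r),\qquad y\in\p D,\ r>0 .
\end{equation}
For $r<R_o$ this follows from the hypothesis and \eqref{vol}. For $r\ge R_o$ it
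holds because the left side is bounded.

We use the linear decay of $G$ in both variables, as in \cite{GW} and
\cite[Corollary 6.5]{CGN2}. Let $y\in\p D$ and $r=d(x,y)/3$. If
$\xi\in D\cap B_d(y,r)$ and $\zeta\in D\cap B_d(x,r)$, then $d(\xi,\zeta)$ and
$d(\xi,x)$ lie between $r$ and $5r$. By \eqref{E} and \eqref{Gam},
\[
G(\xi,\zeta)\le\Gamma(\xi,\zeta)\le C\,\Gamma(\xi,x)\le C\,\Gamma(y,x).
\]
Thus \eqref{decay}, applied to $G(\xi,\cdot)$ at the point $x$, gives
$G(\xi,x)\le C\,\delta(x)\,\Gamma(y,x)/r$. By Lemma \ref{L:K},
\begin{equation}\label{Kpt}
K(x,y)\le C\,\frac{\delta(x)}{d(x,y)^2\,E(y,d(x,y))} .
\end{equation}
In particular $K(x,\cdot)$ is bounded. Hence $L^p(d\mu)\subset L^1(d\omega^x)$,
and $H_f$ is given by the stated formula.

Now let $x_o\in\p D$ and $x\in\Gamma_\alpha(x_o)$. For $k\ge0$ put
$r_k=(3+\alpha)2^k\delta(x)$. Every $y\in\p D$ satisfies
$2^k\delta(x)\le d(x,y)<2^{k+1}\delta(x)$ for some $k\ge0$. For this $k$ we have
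$y\in\Delta(x_o,r_k)$ and $\Delta(x_o,5r_k)\subset\Delta(y,6r_k)$. From
\eqref{up}, \eqref{Kpt} and \eqref{E} we get
\[
w(y)\,K(x,y)\le\frac{C\,2^{-k}}{\mu(\Delta(x_o,5r_k))},
\]
where the denominator is positive because $\sigma(\Sigma)=0$. Integrating
against $|f|\,d\mu$ and summing over $k$, we obtain
\[
N_\alpha(H_f)(x_o)\le C\,\mathcal Mf(x_o),\qquad
\mathcal Mf(x_o)=\sup_{r>0}\frac1{\mu(\Delta(x_o,5r))}
\int_{\Delta(x_o,r)}|f|\,d\mu .
\]
Because of the enlarged ball in the denominator (compare \cite{NTV}), the
$5r$-covering lemma shows that $\mathcal M$ is of weak type $(1,1)$ without any
doubling assumption on $\mu$. It is also bounded on $L^\infty$, and hence on
$L^p$ for $p>1$ by interpolation. This is the maximal estimate.

Finally, for $\phi\in C(\p D)$ the function $H_\phi$ is continuous up to the
boundary, so
\[
\limsup_{\Gamma_\alpha(y)\ni x\to y}|H_f(x)-f(y)|
\le C\,\mathcal M(f-\phi)(y)+|f-\phi|(y).
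\]
Letting $\phi\to f$ in $L^1(d\mu)$ and using the weak type estimate, we conclude
that the left side vanishes $\mu$-a.e.
\end{proof}

\section{\textbf{An example and some final remarks}}\label{S:ex}

Smooth bounded convex sets in groups of Heisenberg type, and in particular the
gauge balls, are $\sigma$-$ADP_X$ domains \cite[Section 9]{CGN2}. A gauge ball is
itself an $X$-ball $B(x,r)$, with $G(x,\cdot)=\Gamma(x,\cdot)-1/E(x,r)$. For the
pole at the center, Theorem \ref{T:rep} reduces to the known mean value formula
$d\omega^x=|X\Gamma|^2|\nabla\Gamma|^{-1}d\sigma$; see \cite{CGL}. This density
is continuous and vanishes exactly at the characteristic points.

The same is true in general. By \eqref{eucl}, \eqref{b} and Lemma \ref{L:K} we
have $0<K(x,\cdot)\le C_xW$ off $\Sigma$. Hence $K(x,\cdot)$ and $P(x,\cdot)$
are continuous on all of $\p D$, and their zero set is $\Sigma$.

The proofs also separate the roles of the hypotheses in Definition \ref{D:ADP}.
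The mutual absolute continuity of $\omega^x$, $\sigma_X$ and $\sigma$ uses only
i) and iii), and Theorem \ref{T:Lp} does not use ii). Under i)--iii),
integrating \eqref{key} over $\Delta$ gives
$\sigma_X(\Delta(x_o,r))\ge C^{-1}|B_d(x_o,r)|/r$ for small $r$. This lower
Ahlfors estimate is an ingredient of the original proof, whereas here it is a
consequence.

\end{document}
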